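\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ae}{\mathcal A_e}
\newcommand{\ch}{\check\Omega}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
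\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\title{Torsion forms on discriminants and images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mond showed that, in the nice dimensions with $n\ge p$, the $\Ae$-codimension of a
map-germ $\CC^n\to\CC^p$ is the length of the torsion of a module of $(p-1)$-forms
on its discriminant. The statement makes sense whenever $2\le p\le n+1$, and we
find exactly the pairs for which it is true. It holds for all $n\ge p$, nice or
not. For $p=n+1$ it holds if $n\le4$ and fails for every $n\ge5$. For germs of
corank one it holds in all dimensions.
\end{abstract}

\section{Introduction}

Let $E$ be a hypersurface with reduced equation $h$ in a complex manifold $W$. A
meromorphic form $\omega$ is \emph{logarithmic} along $E$ if $h\omega$ and
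$h\,d\omega$ are holomorphic \cite{Sa}. The holomorphic forms which restrict to
zero on the smooth part of $E$ are those in $h\Omega^k(\log E)$, so
$\Omega^k_W/h\Omega^k(\log E)$ is the module of K\"ahler forms on $E$ modulo
torsion.

Consider a germ $f:(\CC^n,A)\to(V,0)=(\CC^p,0)$ of finite $\Ae$-codimension
$\tau(f)$, where $A$ is a finite set and $2\le p\le n+1$. These are the dimensions
in which the discriminant $D$ of $f$ is a hypersurface of positive dimension; for
$p=n+1$ it is the image of $f$. Take for $E\subset W$ the discriminant of a stable
unfolding, and let $i:V\to W$ be the inclusion. Following Mond \cite{Mo}, put
\[
\ch^k_D=\Omega^k_V\big/i^*\bigl(h\Omega^k(\log E)\bigr).
\]
We write $T(f)$ for the torsion submodule of $\ch^{p-1}_{D,0}$ and $t(f)$ for its
length.

The cusp $f(u)=(u^2,u^3)$ is a simple example. Its K\"ahler $1$-forms have torsion
of length $2$, generated by $\eta=2x\,dy-3y\,dx$. The image of a stable unfolding is
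the cross-cap $y^2=xz^2$, and $V$ is the plane $z=x$. Here $h\Omega^1(\log E)$ is
generated by $h\Omega^1_W$, $dh$ and $2xz\,dy-yz\,dx-2xy\,dz$. The last form
restricts to $x\eta$, so $t(f)=1$. This is also the $\Ae$-codimension of the cusp.

Theorem 1.1 of \cite{Mo} says that $t(f)=\tau(f)$ if $n\ge p$ and $(n,p)$ are nice
dimensions. Its proof uses two things. First, $E$ is a free divisor, so that $D$ is
almost free in the sense of Damon \cite{Da2}. Second, $f$ has a stable perturbation.
(The underlying Proposition 4.3(4) of \cite{Mo} is stated for all almost free
divisors, but is deduced from Proposition 2.10 there, which needs a deformation
with free general fibre.) Stable perturbations may not exist outside the nice
dimensions, and images of stable maps are not free in general. We know of no earlier
proof of the equality in either situation. Passing from discriminants to images is
known to be delicate: for the inequality of Damon and Mond \cite{DM} it leads to
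Mond's conjecture on the image Milnor number, for which see \cite{FNP,Ri}.

\begin{theorem}\label{main}
Let $f:(\CC^n,A)\to(\CC^p,0)$, with $2\le p\le n+1$, have finite $\Ae$-codimension.
Then $t(f)=\tau(f)$ in each of the following cases:
\begin{enumerate}
\item[(1)] $n\ge p$;
\item[(2)] $p=n+1$, and $f$ has corank at most one;
\item[(3)] $p=n+1$ and $n\le4$.
\end{enumerate}
For every $n\ge5$ there is such a germ with $p=n+1$ and $t(f)\ne\tau(f)$.
\end{theorem}

Thus the equality holds for all germs in the dimensions $(n,p)$ if and only if
$n\ge p$ or $p=n+1\le5$. We also show that $t(f)\ge\tau(f)$ throughout the nice
dimensions, and that in case (1) the module $T(f)$ is dual to the $(p-1)$st
symmetric power of the $\Ae$-normal space $T^1_f$.

In Section \ref{s2} we realise $T^1_f$ and $T(f)$ as homology modules of one complex
of logarithmic forms. Case (1), which is the easy one, follows in Section \ref{s3}.
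For images, freeness is replaced by the bound $\pd\Omega^k(\log E)\le k$, known as
\emph{tameness}. The use of this bound to control complexes of logarithmic forms
comes from the theory of arrangements; see \cite{CDFV,Wa}. We prove it for all $k$
in corank one (Section \ref{s4}) and for $k\le4$ in any corank (Section \ref{s5}).
In Section \ref{s6} we show that it fails for $k=5$ at a stable germ of corank
three, and Section \ref{s7} turns this failure into counterexamples. Our reference
for standard facts on stable maps is \cite{MNB}.

\section{Stable unfoldings and their torsion forms}\label{s2}

Let $F:U\to W=V\times S$ be a stable unfolding of $f$ with parameters
$s_1,\dots,s_d$, and let $\pi:W\to S$ be the projection. The modules $\ch^k_D$ do
not depend on $F$, because the sum of two stable unfoldings is a trivial unfolding
of each. Put
\[
L^k=\Omega^k(\log E),\qquad \Theta=\Der(\log E),\qquad
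\T=\theta(\pi)/t\pi(\Theta),\qquad C=\operatorname{supp}\T .
\]
The $L^k$ and $\Theta$ are reflexive. We use the following known facts.
\begin{itemize}
\item $\Theta$ consists of the vector fields liftable through $F$, and
$\theta_W/\Theta\simeq\theta(F)/tF(\theta_U)$. If $n\ge p$ then $\Theta$ is free
\cite[6.13]{Lo}. If $p=n+1$ then $tF$ is injective and $\pd_{\OO_W}\OO_U=1$, so
$\pd\Theta\le1$.
\item $\T/\mm_S\T\simeq T^1_f$ (\cite{Da1}, \cite[Section 8]{Mo}). Hence $C$ is
finite over $S$, and consists of the $(y,s)$ such that the multigerm $f_{s,y}$ of
$f_s$ over $y$ is unstable. Off $C$, the pair $(W,E)$ is locally a product over $S$.
\item $\pi(C)\ne S$ in the nice dimensions, which for $p=n+1$ means $n\le14$
\cite{Ma6}. The same is true for $p=n+1$ and corank one.
\end{itemize}
We also use the acyclicity lemma \cite{PS}: a complex $0\to M_r\to\dots\to M_0$ of
finite modules over a local ring, with $\depth M_j\ge j$ and with $H_j$ of finite
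length for $j>0$, has $H_j=0$ for $j>0$.

\begin{definition}
The complex $\B$ has terms $\B_0=\theta(\pi)$, $\B_1=\Theta$ and
\[
\B_{2+b}=\CC[e_1,\dots,e_d]_b\otimes L^{p-1-b}\qquad(0\le b\le p-1),
\]
where the subscript $b$ denotes degree. The map $\B_1\to\B_0$ is $t\pi$. The map
$\B_2\to\B_1$ sends $\omega$ to the field $\xi$ with
$\iota_\xi\mathrm{vol}_W=h\omega\wedge ds_1\wedge\dots\wedge ds_d$. The other
differentials are $\sum_j\partial/\partial e_j\otimes(ds_j\wedge)$.
\end{definition}

Where $(W,E)$ is a product over $S$, the algebra $L^\bullet$ is the tensor product
of the relative logarithmic forms with the exterior algebra on the $ds_j$. The
exactness of the Koszul complex therefore shows that $\B$ is exact off $C$, and
that $\B\otimes\OO_V$ is exact off $0$.

\begin{lemma}\label{h1}
$H_0(\B\otimes\OO_V)\simeq T^1_f$ and $H_1(\B\otimes\OO_V)\simeq T(f)$.
\end{lemma}
\begin{proof}
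The first statement was recalled above. A free resolution of $\theta_W/\Theta$ of
length $\le2$ stays exact on $V\setminus0$, hence on $V$ by the acyclicity lemma.
So $\Theta\otimes\OO_V$ embeds in $\theta_W\otimes\OO_V$ and has projective
dimension at most $\pd\Theta$. The module $\mathcal Z$ of $1$-cycles of
$\B\otimes\OO_V$ is thus a submodule of $\Der(\log D)$, equal to it off $0$.

Unless $(n,p)=(1,2)$ we have $\depth(\Theta\otimes\OO_V)\ge2$. Then
$\depth\mathcal Z\ge2$, and $\mathcal Z=\Der(\log D)$. If $(n,p)=(1,2)$, note that
$\mathcal Z$ is the kernel of $\theta_V\to\theta(f)/tf(\theta_\CC)$. It equals
$\Der(\log D)$ because derivations lift to the normalisation \cite{Se}.

Contraction with $\mathrm{vol}_V$ identifies $\ch^{p-1}_D$ with $\theta_V/\mathcal R$,
where $\mathcal R$ is the module of $1$-boundaries. Now $\mathcal Z/\mathcal R$ has
finite length, while $\xi\mapsto\xi(h|_V)$ embeds $\theta_V/\mathcal Z$ in $\OO_D$.
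Hence $T(f)=\mathcal Z/\mathcal R$.
\end{proof}

Let $\B'$ be the truncation $\B_1/\im\B_2\to\B_0$. Its homology modules $\T$ and
$H_1(\B)$ are finite over $\OO_S$. So it is quasi-isomorphic to a minimal complex
$(P,\partial)$ of finite free $\OO_S$-modules.

\begin{proposition}\label{excess}
For general $s\in S$,
\[
t(f)-\tau(f)=\rk\partial_2+\sum_{y}\bigl(t(f_{s,y})-\tau(f_{s,y})\bigr).
\]
Moreover $\rk\partial_2=0$ if and only if $P_j=0$ for all $j\ge2$. In particular
$t(f)\ge\tau(f)$ if $\pi(C)\neq S$.
\end{proposition}
\begin{proof}
As $\B_0$ is flat over $\OO_S$, Lemma \ref{h1} computes $H_0$ and $H_1$ of
$\B'\otimes^{\mathbf L}_{\OO_S}\CC$. It gives $\rk P_0=\tau(f)$ and $\rk P_1=t(f)$.
Counting ranks,
\[
t(f)-\tau(f)=\rk\partial_2+\rk H_1(\B)-\rk\T .
\]
Near a general $s$ the direct images of $H_1(\B)$ and $\T$ are free. By Lemma
\ref{h1} at the points over $s$, their ranks are $\sum t(f_{s,y})$ and
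$\sum\tau(f_{s,y})$. Finally, $P$ is minimal and exact in degrees $\ge2$, so the
second assertion follows from Nakayama's lemma.
\end{proof}

\begin{proposition}\label{crit}
Suppose that $\pi(C)\ne S$ and that $\pd L^k\le k$ for $k\le p-2$. Then $\B$ is a
resolution of $\T$. If also $\pd L^{p-1}\le p-1$, then $\pd_{\OO_S}\T\le1$ and
$t(f)=\tau(f)$.
\end{proposition}
\begin{proof}
The set $C$ has codimension at least $p+1$. At any prime in $C$ we therefore have
$\depth\B_j\ge j$, by hypothesis for $j\ge3$ and by reflexivity for $j\le2$. Apply
the acyclicity lemma at a minimal prime of the support of $H_{>0}(\B)$ to see that
this support is empty. Under the further hypothesis $\pd\B_j\le p+1-j$ for all
$j$. Then $\pd_{\OO_W}\T\le p+1$, so $\depth\T\ge d-1$ and $\pd_{\OO_S}\T\le1$.
Since $P$ resolves $\T$, Proposition \ref{excess} gives the equality.
\end{proof}

\section{Discriminants}\label{s3}

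\begin{theorem}\label{disc}
If $n\ge p$ then $t(f)=\tau(f)$, and
$T(f)\simeq\Hom_\CC(\Sym^{p-1}_{\OO_V}T^1_f,\CC)$ as $\OO_V$-modules.
\end{theorem}
\begin{proof}
By \cite{Sa}, $L^k=\bigwedge^k\Theta^\vee\simeq\bigwedge^{p+d-k}\Theta$, and a basis
of $\Theta$ has determinant $h$ up to a unit. So $\B\otimes\OO_V$ is the
Buchsbaum--Rim complex of the $d\times(p+d)$ matrix $\alpha$ of $t\pi|_V$. We may
assume $\tau(f)>0$, since otherwise this complex is exact.

Instead of perturbing $f$ we perturb $\alpha$. Let $S'$ be the space of constant
$d\times(p+d)$ matrices $\beta$. On $V\times S'$ the maximal minors of
$\alpha+\beta$ vanish in codimension $p+1$. Hence the Buchsbaum--Rim complex of
$\alpha+\beta$ resolves its cokernel $\T'$, which is Cohen--Macaulay of dimension
$\dim S'-1$ (\cite{BR}, \cite[A2.6]{Ei}). As $\T'$ is finite over $\OO_{S'}$, it is
the cokernel of an injective square matrix over $\OO_{S'}$. So
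$\operatorname{Tor}_0^{\OO_{S'}}(\T',\CC)$ and
$\operatorname{Tor}_1^{\OO_{S'}}(\T',\CC)$ have the same dimension. By Lemma
\ref{h1} they are $T^1_f$ and $T(f)$.

Since $\B\otimes\OO_V$ is a free complex with homology of finite length,
$\Ext^p(T(f),\OO_V)$ is the cohomology of the dual complex in degree $p+1$. This is
the cokernel of the map
$\Sym^{p-2}\OO_V^d\otimes\OO_V^{p+d}\to\Sym^{p-1}\OO_V^d$ induced by $\alpha$,
which is $\Sym^{p-1}T^1_f$. Local duality completes the proof.
\end{proof}

\section{Logarithmic forms on images of corank one}\label{s4}

In this section and the next, $F:U\to W$ is a finite representative of a stable
germ, with $U\subset\CC^N$ and $W\subset\CC^{N+1}$ open, and $E$ is its image. Here
we assume that $F$ has corank $\le1$ everywhere.

Let $D^j\subset U^j$ be the closure of the set of $j$-tuples of distinct points
with the same image, and put $D^0=W$. By Marar and Mond \cite{MM}, $D^j$ is smooth of
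dimension $N+1-j$, or empty. If $F(u,t)=(u,F_1,F_2)$ locally, it is defined by the
divided differences of $F_1,F_2$ in $t$. Let $\rho:D^j\to W$ be the natural finite
map. As in Goryunov and Mond \cite{GM}, consider the forms which are alternating
under the symmetric group:
\[
G^a_j=(\rho_*\Omega^a_{D^j})^{\rm alt}.
\]

\begin{proposition}\label{filt}
$L^k$ has a filtration with quotients $G^{k-j}_j$, $0\le j\le k$. In particular
$\pd L^k\le k$.
\end{proposition}
\begin{proof}
Put $a=N+1-k$. Alternating sums of pull-backs give a complex
$\mathcal K=(G_0^a\to G_1^a\to\dots\to G_k^a)$ in degrees $0,\dots,k$, with
$H^0(\mathcal K)=hL^a$. By duality for $\rho$, which is equivariant,
$R\mathcal Hom(G^a_j,\omega_W)=G_j^{k-j}[-j]$. So $R\mathcal Hom(\mathcal K,\omega_W)$
is a single sheaf $\widetilde L$, filtered as in the statement, and
$\mathcal Ext^j(\widetilde L,\omega_W)=H^j(\mathcal K)$. It suffices to show that
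$H^j(\mathcal K)$ has support of codimension $\ge j+2$ for $j\ge1$. For then
$\widetilde L$ is reflexive, and so equals $\mathcal Hom(hL^a,\omega_W)=L^k$.

A point whose preimages have multiplicities $l_1,\dots,l_r$ lies in a stratum of
codimension $\sum(2l_\nu-1)$. The sheaf $G_j^a$ vanishes there unless
$\sum l_\nu\ge j$. In codimension $\le j+1$ this leaves two cases.

If all $l_\nu=1$, then $E$ has normal crossings. Summed over $a$, the complex is the
product of the forms on a smooth factor with $r$ copies of the surjection
$\Omega^\bullet_{\CC,0}\to\CC$. It is exact in positive degrees.

Otherwise there are one cross-cap and $j-2$ immersions. Then $G^a_j$ is the module
of forms on one germ $D'$ of $D^j$ which change sign when the two points $x_1,x_2$
on the cross-cap are exchanged. Forgetting $x_2$ embeds $D'$ in a germ $D''$ of
$D^{j-1}$ with trivial stabiliser. A form on $D'$ extends to $D''$, and then to an
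alternating form supported on the orbit of $D''$. Hence $G^a_{j-1}\to G^a_j$ is onto.
\end{proof}

Together with Proposition \ref{crit}, this proves Theorem \ref{main}(2).

We need another description of $G^a_j$. Let $\Delta\subset D^j$ be the union of the
diagonals. Let $Q$ be the image of the evaluation map
$\rho^*F_*\OO_U\to\OO_{D^j}^{\,j}$. Locally $Q$ is a sum of algebras
$\OO[t]/\prod(t-t_\nu)$. So it is a bundle of rank $j$, and
$\delta:=\det Q=\OO(-\Delta)$ by Vandermonde's formula. The next lemma is modelled
on facts about Hilbert schemes of points on surfaces \cite{Ha,St}.

\begin{lemma}\label{taut}
$G^a_j$ is a direct summand of $\rho_*(\Omega^a(\log\Delta)\otimes\delta)$. The sheaf
$\Omega^a(\log\Delta)$ has a left resolution of length $a$ whose terms are summands
of sums of bundles $(Q^\vee)^{\otimes c}$ with $c\le a$.
\end{lemma}
\begin{proof}
The map $Q^N\oplus\OO^{N+1}\to Q^{N+1}$, $(\xi,\eta)\mapsto dF(\xi)-\eta$, is onto
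because $F$ is infinitesimally stable. Its kernel is a bundle, equal to
$\theta_{D^j}$ off $\Delta$. At a general point of the diagonal $x_1=x_2$, it
consists of the vector fields with $\xi_1=\xi_2$ along that diagonal. So the kernel
is $\Der(\log\Delta)$. Dualising and taking exterior powers gives the resolution.

At the same point the transposition is a reflection $v\mapsto-v$. An anti-invariant
form can be written $v\alpha+dv\wedge\beta$, and so lies in $v\,\Omega^a(\log\Delta)$.
Thus the invariant locally free subsheaf $\Omega^a(\log\Delta)\otimes\delta$ of
$\Omega^a_{D^j}$ contains every alternating form.
\end{proof}

\section{Using iterated blow-ups to calculate depth}\label{s5}

\begin{theorem}\label{tame4}
For the image of a stable germ of any corank, $\pd L^k\le k$ for $k\le4$.
\end{theorem}

The points of corank $\ge2$ map to a set of codimension $\ge7$ in $W$. Let $W_1$ be
its complement. We shall extend the sheaves of Section \ref{s4} from $W_1$ to $W$,
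keeping control of their projective dimension. For this we use the double and triple
point spaces of Kleiman's iteration \cite{Kl}. We may assume $N\ge3$.

Put $K=\CC^N$. Let $Y_2=\{(x_1,x_2,\ell):x_2-x_1\in\ell\}\subset K^2\times\PP^{N-1}$
be the blow-up of the diagonal. The ideal of its exceptional divisor is $\OO(1)$.
Let $\M=\ell^\perp=\Omega^1_{\PP^{N-1}}(1)$. The family of length two subschemes
$Z\subset Y_2\times K$ is given, in the variable $y=x-x_1$, by $y\in\ell$ and
$y\,(y-x_2+x_1)=0\in\ell^{\otimes2}$. It is a local complete intersection, flat over
$Y_2$, and $\OO_Z\simeq\OO\oplus\OO(1)$ over $Y_2$. Let $\J$ be its ideal. Its normal
bundle $\nu$ is filtered by $\OO_Z(-2)$ and $\M^\vee|_Z$, so $\det\nu=\OO_Z(-1)$.

Let $\beta:Y_3\to Y_2\times K$ be the blow-up of $Z$, with exceptional ideal $\LL$,
and call the new point $x_3$. As for any regular centre, $\beta_*\LL^r=\J^r$ for
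$r\ge0$ and $\beta_*\LL^r=\OO$ for $r<0$. The only higher direct image is
\begin{equation}\label{top}
R^{N-1}\beta_*\LL^r,\quad\text{filtered by }\det\nu\otimes\Sym^e\nu,\quad 0\le e\le-r-N.
\end{equation}
All of this commutes with base change on $Y_2$. Let $\J'$ be the pull-back of $\J$ to
$Y_3\times K$, the last factor being the variable of $\J$. Restriction to the graph
of $x_3$ gives
\begin{equation}\label{j3}
0\to\J_3\to\J'\to\LL\to0 .
\end{equation}
The ideal $\J_3$ defines a flat family of length three subschemes over $Y_3$.

For $j=2,3$, let $Q$ be the rank $j$ bundle on $Y_j$ of functions on the subscheme,
and let $\delta=\det Q$. It is filtered by $\OO,\OO(1)$ if $j=2$, and by
$\OO,\OO(1),\LL$ if $j=3$. Let $X_j\subset Y_j|_{U^j}$ be the subspace where $F$ is
constant on the subscheme. So $X_2$ is the zero scheme of a section of
$\OO(1)^{N+1}$, and $X_3$ is that of a section of $\LL^{N+1}$ on $Y_3|_{X_2}$.

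These sections are regular. To see this, unfold $F$ by adding all polynomial maps
of degree $\le2$. Such polynomials restrict onto any subscheme of length $\le3$, so
the corresponding total space has the expected codimension. The unfolding is trivial
and the construction is independent of coordinates, so the total space is locally
the product of $X_j$ with the parameter space.

Thus $X_j$ is a local complete intersection of dimension $N+1-j$. Each blow-up
contributes the power $1-N$ of its exceptional ideal to the canonical bundle, and
each zero scheme the power $N+1$. Hence $\omega_{X_j}=\delta^2$. The map
$\rho:X_j\to W$ is proper. Over $W_1$ the equations are divided differences, and
$X_j,Q,\delta$ are the $D^j,Q,\delta$ of Section \ref{s4}.

Call a sheaf on $X_j$ \emph{acyclic} if its higher direct images on $W$ vanish. If
$\E$ is a bundle on $X_j$, Grothendieck duality shows that
\begin{equation}\label{dual}
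\E\otimes\delta\text{ and }\E^\vee\otimes\delta\text{ acyclic}
\quad\Longrightarrow\quad\pd\rho_*(\E\otimes\delta)\le j .
\end{equation}

Let $\E$ be an algebraic coherent sheaf on some $Y_2\times K^r$, flat over $Y_2$. Say
that $\E$ has \emph{level} $e\ge0$ if $H^q(\E(-i))=0$ for $i\ge0$ and $q>i+e$. By the
Koszul resolution of $\OO_{X_2}$, the restriction of $\E$ to $X_2\times U^r$ then has
no direct images of degree $>e$ on $U^{2+r}$.

\begin{lemma}\label{level}
The sheaves $\OO(a)$ and $\OO_Z(a)$ have level $\max(0,-a-1)$. Let $\F$ be the kernel
of the multiplication $\J\otimes_{\OO_{Y_2}}\J\to\J^2$. For $a\ge0$ the following
have level $0$:
\[
\M^\vee\otimes\OO_Z(a-1),\qquad\J(a),\qquad\F(a),\qquad\J^2(a+1).
\]
\end{lemma}
\begin{proof}
The map $Y_2\to\PP^{N-1}$ is affine, with algebra $\CC[K]\otimes\bigoplus_{r\ge0}\OO(r)$.
This gives the first statement. It also shows that the pull-back of a bundle which is
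$1$-regular, in the sense of Castelnuovo and Mumford, has level $0$. The bundles
$\M^\vee(-1)$, $\bigwedge^r\M$ and $\M\otimes\M(1)$ are $1$-regular.

Filter by degree in $y$, and write $S^r=\Sym^rK^*\otimes\OO$. The leading forms of the
equations of $Z$ are a regular sequence. Hence
$\operatorname{gr}\J=\M\oplus\bigoplus_{r\ge2}S^r$ and
$\operatorname{gr}\J^2=(\operatorname{gr}\J)^2$. So $\J$ and $\J\otimes\J(1)$ have
level $0$, and $\operatorname{gr}\F$ is the kernel of multiplication on
$\operatorname{gr}\J\otimes\operatorname{gr}\J$.

In degree $2$ this kernel is $\bigwedge^2\M$. In degree $3$ it is the sum of
$\M\otimes S^2$ and $\ker(\M\otimes S^2\to S^3)$, and the latter has the Koszul
resolution $0\to\bigwedge^3\M\to\bigwedge^2\M\otimes S^1$. In degree $r\ge4$ the map
$S^2\otimes S^{r-2}\to S^r$ is split surjective, so the kernel is a sum of copies of
$\OO$ and $\M$. All these bundles are $1$-regular. Thus $\F$ has level $0$, and so has
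$\J^2(1)=(\J\otimes\J)(1)/\F(1)$. The argument is unchanged by a non-negative twist.
\end{proof}

\begin{lemma}\label{acyc}
On $X_3$, the bundles $Q\otimes\delta$, $Q^\vee\otimes\delta$ and $\delta$ are
acyclic. The natural map $F_*\OO_U\otimes\rho_*\delta\to\rho_*(Q\otimes\delta)$ is onto.
\end{lemma}
\begin{proof}
The three bundles are filtered by line bundles $\LL^b(a)$ with
\[
(a,b)\in\{(1,1),(2,1),(1,2),(0,1),(1,0)\}.
\]
Resolve such a line bundle on $Y_3|_{X_2}$ by the Koszul complex. Its term in degree
$-i$ is a sum of copies of $\LL^{b-i}(a)$, for $0\le i\le N+1$. The sheaves
$\beta_*\LL^{b-i}(a)$ have level $0$ by Lemma \ref{level}. By \eqref{top}, the only
other contributions are $\OO_Z(a-1)$, in total degree $-1$ or $-2$, and $\nu(a-1)$,
in total degree $-2$. These have levels $0$ and $2$. So nothing survives in positive
degree on $U^3$. Since $U^3\to W^3$ is finite, the line bundle is acyclic.

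For the last statement it suffices that $\J_3\otimes\delta$, on $X_3\times U$, has no
higher direct images on $U^4$. Indeed, functions of the fourth point act on $Q$
through $F_*\OO_U$. The Koszul terms are now $\J_3\otimes\LL^{1-i}(1)$, and we apply
$R\beta_*$ to \eqref{j3}. For $i=0$ the result is $\F(1)$. For $i\ge1$, the middle
term of \eqref{j3} contributes $\J(1)$ in total degree $-i$; if $i=N+1$ it also
contributes $\J\otimes_{\OO_{Y_2}}\OO_Z$ in degree $-2$. The right-hand term
contributes $\J(1)$ or $\OO(1)$ in degree $1-i\le0$. All these sheaves have level $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame4}]
Let $\iota:W_1\to W$ be the inclusion. For $e\le4$, let $\cP_e$ be the class of sheaves
on $W_1$ which extend to a coherent sheaf of projective dimension $\le e$ on $W$. Such
an extension has no local cohomology along $W\setminus W_1$ in degrees $<7-4=3$
\cite{ST}. So for $\G\in\cP_e$ the extension is $\iota_*\G$, and $R^1\iota_*\G=0$. It
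follows that $\cP_e$ is closed under summands and extensions. It also contains the
cokernel of any injection from a member of $\cP_{e-1}$ to a member of $\cP_e$.

Since $L^k=\iota_*\iota^*L^k$, Proposition \ref{filt} reduces us to proving that
$G^a_j\in\cP_{j+a}$ for $j+a\le4$. This is clear for $j\le1$.

For $j=2,3$ it is enough, by Lemma \ref{taut}, that
$\pd\rho_*((Q^\vee)^{\otimes c}\otimes\delta)\le j$ for $c\le4-j$. For $j=2$ this
follows from \eqref{dual}, because $\OO(a)$ is acyclic for $a\ge-1$. For $j=3$ it
follows from \eqref{dual} and Lemma \ref{acyc}.

There remains $G_4^0$. As $U$ is Gorenstein, $F_*\OO_U$ is presented by a symmetric
$m\times m$ matrix $\lambda$ \cite{MP}. On $X_3$ the bundle $Q$ is a quotient of
$\rho^*F_*\OO_U$. Let $\N$ be the kernel of $\OO^m\to Q$. Both $\N\otimes\delta$ and
$\N^\vee\otimes\delta=\delta^{\oplus m}/(Q^\vee\otimes\delta)$ are acyclic by Lemma
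\ref{acyc}. So their direct images have projective dimension $\le3$.

The matrix $\lambda$ maps $\OO^m$ into $\N$, and by symmetry it kills $Q^\vee$. It
induces a map $\N^\vee\to\N$ with cokernel $\mathcal I=\ker(\rho^*F_*\OO_U\to Q)$. Over
$W_1$, the space $D^3\times_WU$ is locally defined in $D^3\times\CC$ by
$\Pi g_1=\Pi g_2=0$. Here $g_1,g_2$ are the divided differences defining $D^4$, and
$\Pi=\prod(t_4-t_\nu)$, the product being over the points near $x_4$. Hence
$\mathcal I=(\Pi)/(\Pi g_1,\Pi g_2)$ maps isomorphically onto $\Pi\,\OO_{D^4}$. In
particular $\mathcal I$ is torsion, so $\N^\vee\to\N$ is injective there. We get an
exact sequence on $W_1$,
\[
0\to\rho_*(\N^\vee\otimes\delta)\to\rho_*(\N\otimes\delta)\to\rho_*\OO_{D^4}(-\Delta)\to0 .
\]
The last term is in $\cP_4$, and so is its summand $G^0_4$.
\end{proof}

Theorem \ref{main}(3) now follows from Proposition \ref{crit}. If $F$ is a versal
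unfolding, the Kodaira--Spencer map $\theta_S\to\T$ is onto. So that proposition also
gives:

\begin{corollary}
In cases (2) and (3) of Theorem \ref{main}, the vector fields on the base of a versal
unfolding which lift to $\Der(\log E)$ form a free $\OO_S$-module.\qed
\end{corollary}

\section{A stable image which is not tame}\label{s6}

In this section we work algebraically. Let $W'$ be the affine variety of triples
$\psi=(\psi_1,\psi_2,\psi_3)$ of polynomials of degree $\le2$ in $u\in\CC^3$ whose
quadratic parts $q_1,q_2,q_3$ vanish together only at $0$, with $q_1=u_1u_2$. The
algebras $A_\psi=\CC[u]/(\psi)$ form a bundle of rank $8$. Let
$W_0=\{(\psi,\phi):\phi\in A_\psi\}$ be its total space, and let
\[
F_0:U_0=\{(u,\psi,\phi):\psi(u)=0,\ \phi(u)=0\}\longrightarrow W_0
\]
be the projection. The space $U_0$ is smooth, and the image $E_0$ is the hypersurface
where the norm of $\phi$ vanishes. Fix a general homogeneous $q\in W'$ and put
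$o=(q,0)$.

The family $W'$ is contact versal at each homogeneous $q$. Indeed, its parameters give
all of $A_q^3$ in degrees $0$ and $1$, and the last two components in degree $2$. The
Jacobian submodule gives the first component in degree $2$, because $q_2$ or $q_3$
involves $u_3^2$. It also gives all of degree $3$, because $A_q$ is Gorenstein and the
$q_j$ are linearly independent. By homogeneity $W'$ is versal everywhere. As $\phi$ is
arbitrary, $F_0$ is stable.

Let $\Sigma'\subset W'$ consist of the translates of homogeneous triples. These are the
$\psi$ having a zero of corank three. It is smooth of codimension $9$, and so is its
preimage $\Sigma_0\subset W_0$. Let $\sigma$ be the coefficient of $u_3$ in $\psi_1$.
It vanishes on $\Sigma_0$. Write $L^k=\Omega^k(\log E_0)$.

\begin{theorem}\label{class}
There is a class $c\in H^2_{\Sigma_0}(L^5)$, with non-zero germ at $o$, such that
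$d\sigma\wedge c=0$. In particular $\pd L^5_o\ge7$.
\end{theorem}

The class comes from the space of pairs of zeros $m\pm x$ of $\psi$, namely
\[
X=\{(m,\ell,x,\psi):\ \ell\in\PP^2,\ x\in\ell,\ \psi(m)+q(x)=0,\ d\psi(m)|_\ell=0\},
\]
where in this formula $q$ is the quadratic part of $\psi$. This space is smooth and
has the involution $x\mapsto-x$. The projection $\rho:X\to W'$ is proper. It is finite
outside a subset of codimension $3$ in $X$, and $\rho^{-1}(\Sigma')$ has codimension
$7$. Let $\G^a$ be the anti-invariant part of $\rho_*\Omega^a_X$. It is reflexive.

\begin{lemma}\label{summand}
The map $\alpha\mapsto\tr\bigl(\alpha\wedge d\log\phi(m+x)\wedge d\log\phi(m-x)\bigr)$
identifies $\G^{k-2}$ with a direct summand of the $\OO_{W'}$-module $L^k$.
\end{lemma}
\begin{proof}
Scaling $\phi$ grades $L^k$, and the part $L^k_0$ of degree $0$ is a reflexive
$\OO_{W'}$-module. Where $\psi$ has eight distinct zeros, the values
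$\phi_1,\dots,\phi_8$ are local fibre coordinates. There $L^k_0$ consists of the forms
$\sum_I\alpha_I\wedge\bigwedge_{\nu\in I}d\log\phi_\nu$, with $\alpha_I$ holomorphic on
$W'$.

Pull-back by $\phi\mapsto\phi^2$ preserves $L_0^k$. Indeed, it preserves regularity off
$E_0$ and logarithmic poles at general points of $E_0$. It multiplies the $I$th term by
$2^{|I|}$. So the terms with $|I|=2$ form an eigenspace, which is a direct summand. Our
map identifies it with $\G^{k-2}$ over the locus of distinct zeros.

By reflexivity it remains to compare the two where $\psi$ has just one double zero.
Let $w=\zeta^2$ be an equation of this divisor. The two colliding values are
$\phi_\pm=a\pm b\zeta$, where $a$, $b$ and the six other values are fibre coordinates.
Locally $X$ is a union of copies of $W'$ and of its double cover. The six other values
split off as a normal crossing factor. This leaves two kinds of term, with $\alpha$
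meromorphic on the double cover.

The first is $\tr(\alpha\wedge d\log\phi_+)$. It is logarithmic exactly when
$\tr(\phi_-\alpha\wedge d\phi_+)$ is holomorphic. Expanding in $a,b,da,db$, this says
that $\alpha$, $\zeta\alpha$, $\alpha\wedge d\zeta$ and $\zeta\alpha\wedge d\zeta$ have
holomorphic traces. That is equivalent to the holomorphy of $\alpha$.

The second is $\alpha\wedge d\log\phi_+\wedge d\log\phi_-$, with $\alpha$
anti-invariant. Write $\alpha=\zeta\alpha_0+d\zeta\wedge\alpha_1$, where
$\alpha_0,\alpha_1$ are meromorphic on $W'$ and do not involve $dw$. We have
$d\phi_+\wedge d\phi_-=-2\,da\wedge(\zeta\,db+b\,d\zeta)$. So the term is logarithmic
exactly when $w\alpha_0+\frac12dw\wedge\alpha_1$ and $dw\wedge\alpha_0$ are
holomorphic. Again this says that $\alpha$ is holomorphic.
\end{proof}

\begin{lemma}\label{leray}
The anti-invariant part of $R^1\rho_*\Omega_X^a$ is supported on $\Sigma'$, and
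$H^2_{\Sigma'}(\G^a)$ is the anti-invariant part of $H^1(X,\Omega^a_X)$.
\end{lemma}
\begin{proof}
Let $\Delta=\{x=0\}$. The quotient of $\Omega^a_X$ by $\Omega^a(\log\Delta)(-\Delta)$ is
$\Omega^a_\Delta$, on which the involution acts trivially. So we may work with this
subsheaf. Off $\Sigma'$, the positive dimensional components of the fibres of $\rho$ are
lines, coming from zeros of corank two. Near such a zero we eliminate one variable.
This embeds $X$ in the product of $W'$ and the blow-up of the diagonal of
$\CC^2\times\CC^2$, transversally to the exceptional divisor.

The logarithmic cotangent bundle of this product is the sum of $\OO(-1)^2$ and a trivial
bundle. So $\Omega^a(\log\Delta)(-\Delta)$ is a quotient of a sum of sheaves $\OO(r)$
with $r\ge-1$. These have no $R^1$ under the blow-down. Its fibres have dimension
$\le1$, so their quotients have no $R^1$ either. This proves the first statement.

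Consequently $H^2_{\Sigma'}(\G^a)=H^1(W'\setminus\Sigma',\G^a)$ is the anti-invariant
part of $H^1(X\setminus\rho^{-1}\Sigma',\Omega^a)$. Removing a set of codimension
$\ge3$ from $X$ does not change $H^1$ of a bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $Y$ be the quadric cone $\{\mu\cdot x=0\}\subset\CC^6$, and let
$Y^\circ=Y\setminus0$. Then $H^j(Y^\circ,\OO)=0$ for $j\neq0,4$. The sheaf
$\Omega^a_{Y^\circ}$ is resolved by the $\Omega^b_{\CC^6}|_{Y^\circ}$ with $b\le a$,
the differential being $d(\mu\cdot x)\wedge$. So $H^1(Y^\circ,\Omega^a)$ is the
cohomology, in position $a-3$, of $H^4(Y^\circ,\OO)\otimes\bigwedge^\bullet\CC^6$.

This complex is the graded dual of the Koszul complex of the six coordinates on
$\CC[Y]$, whose homology is $\CC$ in each of the positions $0$ and $1$. The socle of
$H^4(Y^\circ,\OO)$ has weight $-4$, and the resolution adds $6$ to the weights. It
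follows that $H^1(Y^\circ,\Omega^3)$ and $H^1(Y^\circ,\Omega^4)$ are lines, both of
weight $2$. Let $\gamma$ generate the first. Then $d\mu_3\wedge\gamma=0$, since it has
weight $3$. Also $\gamma$ is $SO_6$-invariant, so it has degree $1$ in $x$ and degree
$1$ in $\mu$.

Map $X$ to $Y$ by $x$ and $\mu=d\psi_1(m)$. Then $\mu_3=\sigma$, because $q_1$ does not
involve $u_3$. The preimage of the vertex has codimension $3$. So $\gamma$ pulls back
to an anti-invariant class $c\in H^1(X,\Omega^3)$ with $d\sigma\wedge c=0$.

Let $X_q\subset X$ be the subvariety where the quadratic part is $q$, $m=0$ and
$d\psi_2(0)=d\psi_3(0)=0$. It is a resolution of $Y$. By the Leray sequence over
$Y^\circ$, the restriction of $c$ to $X_q$ is not zero. The affine variety $\rho(X_q)$
meets $\Sigma'$ only at $q$, so the germ of $c$ at $q$ is not zero.

Lemmas \ref{leray} and \ref{summand} carry $c$ into $H^2_{\Sigma_0}(L^5)$, compatibly
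with $d\sigma\wedge$. The resulting class is homogeneous for the scaling of $\phi$.
So its annihilator is homogeneous, and its germ at $o$ is not zero.
\end{proof}

By faithful flatness, the theorem holds over the analytic local ring at $o$. From now
on we use that ring, and local cohomology means local cohomology with respect to an
ideal.

\section{Germs with too much torsion}\label{s7}

If $i:(V,0)\to(W_0,o)$ is transverse to $F_0$, the pull-back of $F_0$ by $i$ is a germ
$f$ with local algebra $A_q$. It has finite $\Ae$-codimension exactly when $i$ is
algebraically transverse to $E_0$ off $0$ \cite{Da1}. This means transverse to the
spaces $T_w^{\log}E_0$ of values of logarithmic vector fields. Put $d=\dim W_0$.

\begin{lemma}\label{generic}
Suppose that a family of maps $V\to W_0$, with values near $o$, gives a submersion to
the space of $1$-jets over an open set $V'\subset V$. Then a general member is
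algebraically transverse to $E_0$ on $V'$, outside a discrete set.
\end{lemma}
\begin{proof}
Since $F_0$ is stable, the points where $A_\psi/(\phi)$ has a given isomorphism type
form a manifold with tangent spaces $T^{\log}_wE_0$ \cite{Ma4}. We list the types.
There are finitely many algebras of length $\le6$ \cite{Po}. A local factor of length
$\ge7$ is a local factor of $A_\psi$, or the quotient of one by its socle. If
$\psi\notin\Sigma'$, the local factors of $A_\psi$ are plane complete intersections of
length $\le8$, and there are finitely many of these by Giusti's classification
\cite{Gi}. If $\psi\in\Sigma'$, the type of $A_\psi$ is that of a net of conics. Near the
general net $q$, the orbits of $PGL_3$ on nets have codimension one.

So there are finitely many types and two one-parameter families. The set
\[
\Gamma=\{(w,[\eta])\in\PP T^*W_0:\ \eta|_{T_w^{\log}E_0}=0\}
\]
has dimension $\le d-1$ over each type, and therefore $\dim\Gamma\le d$. Failure of
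transversality at $v$ means that $i(v)=w$ and $\eta\circ di_v=0$ for some
$(w,[\eta])\in\Gamma$. These are $d+\dim V$ conditions on $V'\times\Gamma$, and they are
independent in the family. For a general member the solution set has dimension $\le0$.
\end{proof}

Fix $n=5+m$ with $m\ge0$, and let $V=\CC^6_y\times\CC^m_z$. Let $I$ be the ideal of
$\Sigma_0$, and choose $r\ge1$ with $I^rc=0$.

We first construct $i_0:\CC^6\to W_0$. The image of $dF_0$ at the base point has
codimension $4$. It is defined by the constant terms of $\psi$ and $\phi$, so $d\sigma$
does not vanish on it. A general linear embedding of $\CC^6$ in $\{\sigma=0\}$ is
therefore transverse to $F_0$. It also meets the tangent space of $\Sigma_0$ only in
$0$. Add general terms of degrees $r+1$ and $r+2$. By Lemma \ref{generic}, the resulting
map $i_0$ is algebraically transverse to $E_0$ off $0$.

We have $i_0^*I=\mm$ and $i_0^*\sigma\in\mm^{r+1}$. So there is $g\in I^{r+1}$ such that
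$w_1=\sigma-g$ satisfies
\[
w_1\circ i_0=0,\qquad dw_1\wedge c=0 .
\]
Complete $w_1$ to coordinates $w_1,\dots,w_d$ at $o$. In these coordinates put
\[
i(y,z)=i_0(y)+\sum_{a\le b}z_az_b\,l_{ab}(y,z),
\]
with general affine-linear maps $l_{ab}$. Lemma \ref{generic} applies on $z\ne0$, and on
$z=0$ we use the transversality of $i_0$. So $i$ induces a germ
$f:(\CC^n,0)\to(\CC^{n+1},0)$ of finite $\Ae$-codimension. By the Morse lemma with
parameters, we can change the coordinates $z$, preserving $\{z=0\}$, so that
$w_1\circ i=\sum z_a^2$.

We use the stable unfolding $\mathrm{id}_V\times F_0$, with $W=V\times W_0$,
$E=V\times E_0$ and $s=w-i(y,z)$. Let $\B,\B',P,\T$ be as in Section \ref{s2}.

\begin{proposition}\label{long}
For this unfolding, $\rk\partial_2>0$.
\end{proposition}
\begin{proof}
The ideal $I\OO_W$ has height $9$. All the $\B_j$ are reflexive, so
$H^0_I(\B_j)=H^1_I(\B_j)=0$. Also $H^2_I(\B_0)=H^2_I(\B_1)=0$, since these modules have
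projective dimension $\le1$. Truncating the \v Cech complexes of the $\B_j$ at degree
$2$ gives a morphism in the derived category,
\[
\kappa:\ \bigl(\dots\to H^2_I(\B_3)\to H^2_I(\B_2)\bigr)\longrightarrow\B\longrightarrow\B',
\]
with $H^2_I(\B_2)$ in degree $0$. Let $\mathcal V=\ker(\B_1\to\B_0)$. Up to sign, the map
on $H_0$ is induced by
\[
\kappa_0:\ H^2_I(\B_2)\to H^2_I(\mathcal V)\simeq H^0_I(\T)\subset\T .
\]
By flat base change, $H^2_I(\Omega^\bullet(\log E))$ is obtained from
$H^2_I(\Omega^\bullet(\log E_0))$ by extending scalars and adjoining the $dy_a$ and
$dz_a$. Put $dz=dz_1\wedge\dots\wedge dz_m$. Since $\B_2=\Omega^{5+m}(\log E)$, we have
$c\wedge dz\in H^2_I(\B_2)$.

\emph{Step 1: $\kappa_0(c\wedge dz)\ne0$.} Suppose first that $m=0$, so that
$(n,p)=(5,6)$. By Theorem \ref{tame4} and Proposition \ref{crit}, $\B$ resolves $\T$.
Thus $\B_2\to\mathcal V$ is onto, and its kernel is resolved by $\B_3,\dots,\B_7$. This
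kernel has projective dimension $\le4$, so its $H^2_I$ vanishes. Hence $\kappa_0$ is
injective.

In general, map $\B_2\to\B_1\to\B_0$ to the corresponding complex for $i_0$ as follows.
Set $z=0$, take the coefficient of $dz$ in $\B_2$, and discard the
$\partial/\partial z_a$ in $\B_1$. Up to sign this commutes with the differentials,
because $\partial i/\partial z_a=0$ on $z=0$. It sends $c\wedge dz$ to $c$. The claim
follows from the naturality of $\kappa_0$.

\emph{Step 2.} We have $ds_1=dw_1-2\sum z_a\,dz_a$ and $dw_1\wedge c=0$. So the modules
\[
e_1^b\otimes\OO_Wc\wedge{\textstyle\bigwedge}^{m-b}\langle dz_1,\dots,dz_m\rangle
\ \subset\ H^2_I(\B_{2+b}),\qquad0\le b\le m,
\]
form a subcomplex. Up to non-zero constants it is the Koszul complex of $z_1,\dots,z_m$
on $\OO_Wc$. This sequence is regular, because $c$ comes from $W_0$. The subcomplex
therefore resolves $M=\OO_Wc/(z)\OO_Wc$. Restricting $\kappa$ gives a morphism $M\to P$
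in the derived category of $\OO_S$-modules. By Step 1 it is non-zero on $H_0$.

Now $M$ is a quotient of $\OO_W/(I^r,z)$, which is finite over $\OO_S$ and has dimension
$d-9+6=d-3$. So $\Hom_{\OO_S}(M,\OO_S)=\Ext^1_{\OO_S}(M,\OO_S)=0$. Every morphism from
$M$ to a free complex $P_1\to P_0$ is therefore zero. Hence $P$ has a non-zero term in
some degree $\ge2$, and $\rk\partial_2>0$ by Proposition \ref{excess}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $t=\tau$ for all germs of finite $\Ae$-codimension in the dimensions
$(n,n+1)$, where $n\ge5$. Then Proposition \ref{excess}, applied to the germ $f$ just
constructed, gives $\rk\partial_2=0$. This contradicts Proposition \ref{long}.
\end{proof}

For $5\le n\le14$ the sum in Proposition \ref{excess} vanishes, so the corank three
germ $f$ itself has $t(f)>\tau(f)$. For $n\ge15$ the argument shows that the equality
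fails for $f$ or for one of the finitely many unstable germs of a general $f_s$. We have
not decided for which $n\ge5$ it holds in corank two.

\end{document}
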